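\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\SV}{\operatorname{SphereVol}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simplicial volume, spherical volume, and scalar curvature]
{Simplicial Volume, Spherical Volume, and Scalar Curvature on Closed
K\"ahler Surfaces}
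\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arbitrary Riemannian metric \(g\) on a closed K\"ahler
surface \(M\) satisfies
\[
  \lVert M\rVert\leq\frac{143}{324\pi^2}\int_M(\Sc_g^-)^2\,d\vol_g .
\]
This coefficient is more than \(300\) times smaller than the coefficient
\(27/2\) of Min, Zheng, and Zhu, and it is within a factor \(2.65\) of the
best possible one.  For the spherical volume we obtain the optimal
coefficient, \(1/576\).  We also prove that closed ball quotients satisfy
\(\lVert X\rVert>16\chi(X)\).  Hence the bidisk coefficient \(3/(32\pi^2)\)
is not valid for all K\"ahler surfaces, which answers a question of Min,
Zheng, and Zhu.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{simplicial volume} \(\lVert M\rVert\) of a closed connected
oriented \(n\)-manifold is the infimum of \(\sum_i|a_i|\) over the real
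singular cycles \(\sum_ia_i\sigma_i\) representing its fundamental class
\cite{Gro82}.  Write \(\Sc_g^-:=\max\{-\Sc_g,0\}\) for the negative part of
the scalar curvature of a metric \(g\).  Gromov conjectured that
\begin{equation}
\label{eq:gromov}
  \lVert M\rVert\leq c_n\int_M(\Sc_g^-)^{n/2}\,d\vol_g
\end{equation}
with a constant depending only on \(n\).

Ma, Wang, Xie, Yu, and Zhu proved the case \(\Sc_g\geq0\) for manifolds with
spin universal cover \cite{MWXYZ26}.  Min, Zheng, and Zhu proved
\eqref{eq:gromov} for all metrics on closed K\"ahler surfaces, with
coefficient \(27/2\) (see \cite[Theorem~1.2]{MZZ26}).  A later preprint of
OpenAI proves \eqref{eq:gromov} for every \(n\geq3\), with an unspecified
constant \cite{OAI26}.  The question that remains is the size of the
constant.  Let \(c_4^{\mathrm{Kah}}\) be the least coefficient that works for
all closed K\"ahler surfaces.  Bucher-Karlsson's computation for bidisk
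quotients \cite{Buc08} led in \cite{MZZ26} to the interval
\[
  \frac{3}{32\pi^2}\leq c_4^{\mathrm{Kah}}\leq\frac{27}{2},
\]
whose endpoints differ by a factor of more than \(1400\).  Problem~6.1 of
that paper asks for \(c_4^{\mathrm{Kah}}\), and in particular whether it
equals the bidisk value.  Using the entropy inequality of Besson, Courtois,
and Gallot (see \cite{BCG91} and \cite[Section~2]{Kot12}) in the argument of
\cite{MZZ26} would lower \(27/2\) to \(27/32\).  Our coefficient is less than
\(0.045\).

\begin{theorem}
\label{thm:main}
For every closed K\"ahler surface \(M\) and every Riemannian metric \(g\) on
\(M\),
\begin{equation}
\label{eq:main}
  \lVert M\rVert\leq\frac{143}{324\pi^2}\int_M(\Sc_g^-)^2\,d\vol_g .
\end{equation}
In particular, \(\Sc_g\geq-\lambda^2\) implies
\(\lVert M\rVert\leq\frac{143}{324\pi^2}\lambda^4\vol_g(M)\).  A minimal
surface \(S\) of general type satisfies
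\(\lVert S\rVert\leq\frac{1144}{81}c_1^2(S)\).
\end{theorem}

The geometric part of the proof loses nothing.  This can be expressed through
the \emph{spherical volume} \(\SV(M)\) of \cite{BCG91,BCG95}; see also
\cite{Son22}.  It is the infimum, over all \(\pi_1(M)\)-equivariant Lipschitz
maps from \(\widetilde M\) to the unit sphere of \(L^2(\widetilde M)\), of
the volume of \(M\) in the pulled-back metric.  A dimensional multiple of
\(\SV(M)\) bounds \(\lVert M\rVert\), so the next theorem is a sharp
strengthening of \eqref{eq:gromov} for K\"ahler surfaces.  A \emph{ball
quotient} is a closed surface \(\Gamma\backslash\mathbb B^2\), where
\(\Gamma<\PU(2,1)\) is a torsion-free cocompact lattice.

\begin{theorem}
\label{thm:spherical}
For every closed K\"ahler surface \(M\) and every Riemannian metric \(g\) on
\(M\),
\begin{equation}
\label{eq:spherical}
  \SV(M)\leq\frac1{576}\int_M(\Sc_g^-)^2\,d\vol_g .
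\end{equation}
The complex hyperbolic metric on a ball quotient gives equality.
\end{theorem}

The simplicial volume of a ball quotient \(X\) is not known.  Pieters proved
\(\frac{16}3\chi(X)\leq\lVert X\rVert\leq24\chi(X)\) in \cite{Pie18}, and
these bounds leave open whether \(X\) obeys the bidisk coefficient.  We
triple the lower bound and find that it does not.

\begin{theorem}
\label{thm:ball}
There is a constant \(\eps_0>0\) such that every ball quotient satisfies
\(\lVert X\rVert\geq(16+\eps_0)\chi(X)\).  Consequently,
\begin{equation}
\label{eq:interval}
  \frac3{32\pi^2}<\frac1{6\pi^2}<c_4^{\mathrm{Kah}}\leq\frac{143}{324\pi^2}.
\end{equation}
\end{theorem}

The two bounds on \(c_4^{\mathrm{Kah}}\) now differ by the factor
\(143/54<2.65\).  We do not determine its exact value.

\subsection*{Outline of the proof}

As in \cite{MZZ26}, LeBrun's computation of the Yamabe invariant and the
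Aubin--Yau theorem reduce the upper bounds to estimates for K\"ahler metrics
with \(\Ric\geq-6\).  The paper \cite{MZZ26} then applies Gromov's Riemannian
inequality.  We replace that step by two sharp estimates.

Proposition~\ref{prop:moment} gives an equivariant partition of unity on the
universal cover whose logarithmic derivatives have fourth moment at most
\(256+o(1)\) on average.  Its proof adapts the integral argument by which
Munteanu bounded the bottom of the spectrum of a K\"ahler manifold
\cite{Mun09}.  In real dimension four, the fourth moment is exactly what
controls a Jacobian, and Theorem~\ref{thm:spherical} follows.  Gromov's
smoothing method bounds the simplicial volume by the expected volume of a
random simplex spanned by these logarithmic derivatives.
Proposition~\ref{prop:simplex} gives the optimal bound for that expectation
in terms of the fourth moment, and Theorem~\ref{thm:main} follows.

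For Theorem~\ref{thm:ball}, we find the exact supremum of the alternated cup
square of Cartan's angular invariant.  We then add a small coboundary that
lowers this supremum.

\section{Partitions of unity and random simplices}
\label{sec:estimates}

In this section \(S\) is a closed surface with a K\"ahler metric satisfying
\(\Ric\geq-6\), and \(\Gamma=\pi_1(S)\).  The model is the ball of
holomorphic sectional curvature \(-4\), which has \(\Ric=-6\) and volume
entropy \(4\).

\subsection{The fourth-moment estimate}

Fix a nonnegative \(\psi\in C_c^\infty(\widetilde S)\) whose
\(\Gamma\)-translates sum to \(1\).  For \(0<\eps\leq1\), define
\[
  k:=\eps\int_0^\infty e^{-\eps t}e^{t\Delta}\psi\,dt,
  \qquad
  k_\gamma:=k\circ\gamma^{-1},
\]
where \(\Delta=\operatorname{div}\nabla\).  Then \(k\) is smooth and
positive, and \(\Delta k=\eps(k-\psi)\).  The heat semigroup on
\(\widetilde S\) preserves constants, so
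\[
  \sum_{\gamma\in\Gamma}k_\gamma=1,
  \qquad
  \int_{\widetilde S}k\,d\vol=\vol(S).
\]
Outside a compact set, \(k\) is a positive solution of \(\Delta k=\eps k\).
The Harnack inequality and Schauder estimates are uniform on
\(\widetilde S\), and therefore
\begin{equation}
\label{eq:harnack}
  |\nabla^jk|\leq C_{j,\eps}\,k\qquad(j\geq1).
\end{equation}
In particular, \(\sum k_\gamma\) and its derivatives converge absolutely and
locally uniformly.  The integrations by parts below involve only fields that
are \(O(k)\) together with their derivatives.  These are integrable, so there
are no terms at infinity.

\begin{proposition}
\label{prop:moment}
The functions \(k\) satisfy
\[
  \limsup_{\eps\downarrow0}
  \int_{\widetilde S}|\nabla\log k|^4\,k\,d\vol\leq256\vol(S).
\]
\end{proposition}

\begin{proof}
Put
\[
  u:=\log k,\quad V:=\nabla u,\quad w:=|V|^2,\quad H:=\nabla^2u,\quad
  f:=\frac{\Delta k}k,\quad d\nu:=k\,d\vol .
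\]
Then \(\Delta u=f-w\) and \(\nabla^2k=k(H+du\otimes du)\).  We have
\(k\geq\eps e^{-1}\int_0^1e^{t\Delta}\psi\,dt\), so \(k\geq c\eps\) on the
support of \(\psi\), with \(c>0\) independent of \(\eps\).  Hence
\begin{equation}
\label{eq:f-small}
  \int f^2\,d\nu
  =\eps^2\int\Bigl(k-2\psi+\frac{\psi^2}k\Bigr)d\vol=O(\eps).
\end{equation}

Multiply Bochner's formula
\(\frac12\Delta w=|H|^2+\langle\nabla\Delta u,V\rangle+\Ric(V,V)\) by \(k\)
and integrate by parts.  This gives
\begin{equation}
\label{eq:bochner}
  \int|H|^2\,d\nu\leq\int\Bigl(6w+f^2-\frac12fw\Bigr)d\nu .
\end{equation}
Similarly,
\begin{equation}
\label{eq:HVV}
  \int H(V,V)\,d\nu=\frac12\int\langle\nabla w,\nabla k\rangle\,d\vol
  =-\frac12\int fw\,d\nu .
\end{equation}

For a symmetric \(2\)-tensor \(T\), write
\(T^\pm:=\frac12(T\pm T(J\cdot,J\cdot))\).  This decomposition is orthogonal.
On a K\"ahler surface, \(i\partial\bar\partial k\wedge i\partial\bar\partial u\)
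is a nonzero constant multiple of
\((\Delta k\,\Delta u-2\langle\nabla^2k,H^+\rangle)\,d\vol\).  Its integral
vanishes by Stokes' theorem, so
\[
  \int H^+(V,V)\,d\nu=\int\Bigl(\frac12f(f-w)-|H^+|^2\Bigr)d\nu .
\]
Subtracting this from \eqref{eq:HVV} yields
\begin{equation}
\label{eq:Hminus}
  \int H^-(V,V)\,d\nu=\int\Bigl(|H^+|^2-\frac12f^2\Bigr)d\nu .
\end{equation}
Since \(\operatorname{tr}H^+=f-w\) and \(|(du\otimes du)^-|^2=w^2/2\), we
have the pointwise inequalities
\[
  |H^+|^2\geq\frac{(f-w)^2}4,
  \qquad
  |H^-|^2-H^-(V,V)+\frac{w^2}8
  =\Bigl|H^--\frac12(du\otimes du)^-\Bigr|^2\geq0 .
\]
With \eqref{eq:Hminus}, they give
\[
  \int|H|^2\,d\nu
  \geq\int\Bigl(2|H^+|^2-\frac{f^2}2-\frac{w^2}8\Bigr)d\nu
  \geq\int\Bigl(\frac38w^2-fw\Bigr)d\nu .
\]
Compare this with \eqref{eq:bochner} and apply the Cauchy--Schwarz
inequality.  In the norm of \(L^2(\nu)\), we obtain
\[
  \frac38\lVert w\rVert^2
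  \leq\Bigl(6\sqrt{\vol(S)}+\frac12\lVert f\rVert\Bigr)\lVert w\rVert
  +\lVert f\rVert^2 .
\]
By \eqref{eq:f-small}, \(\limsup\lVert w\rVert\leq16\sqrt{\vol(S)}\).
\end{proof}

\subsection{The volume of a random simplex}

For \(\xi_0,\dots,\xi_4\in\R^4\), let \(\mathcal D(\xi_0,\dots,\xi_4)\) be the
determinant of the \(5\times5\) matrix with columns \((1,\xi_j)\).  The next
proof uses the lift zonoid of Koshevoy and Mosler \cite{KM98}.

\begin{proposition}
\label{prop:simplex}
If \(\xi_0,\dots,\xi_4\) are independent copies of a bounded random vector
\(\xi\in\R^4\), then
\[
  \E|\mathcal D(\xi_0,\dots,\xi_4)|\leq\frac{715}{144\pi^2}\,\E|\xi|^4 .
\]
Equality holds for the uniform distribution on the unit sphere.
\end{proposition}

\begin{proof}
By homogeneity, assume that \(\E|\xi|^4=1\).

\smallskip
\noindent\emph{Step 1: Reduction to one variable.}
Let \(Z\subset\R\times\R^4\) be the set of vectors \(\E[\phi\cdot(1,\xi)]\),
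where \(\phi\) runs over random variables with values in \([0,1]\).  It is
compact and convex, and the volume formula for zonoids \cite{Vit91} states
that \(\E|\mathcal D|=5!\vol_5(Z)\).  For \(0\leq t\leq1\), let
\(Z_t\subset\R^4\) be the slice with first coordinate \(t\).

A coordinate of a uniform point of \(S^3\) has density
\(p(x)=\frac2\pi\sqrt{1-x^2}\), extended by zero outside \([-1,1]\).  Define
\(s=s(t)\in[-1,1]\) by \(\int_s^1p=t\), and put
\[
  \ell_r(t):=ts+\int_\R(rx-s)_+\,p(x)\,dx\qquad(r\geq0).
\]
If \(y=\E[\phi\,\xi]\in Z_t\) and \(v\in S^3\), then
\[
  \langle y,v\rangle=ts+\E\bigl[\phi\,(\langle\xi,v\rangle-s)\bigr]
  \leq ts+\E(\langle\xi,v\rangle-s)_+ .
\]
Thus the support function of \(Z_t\) has mean at most \(\E\ell_{|\xi|}(t)\)
on \(S^3\).  Urysohn's inequality says that the ball has the largest volume
among convex bodies of given mean width \cite{Sch14}.  Hence
\(\vol_4(Z_t)\leq\frac{\pi^2}2(\E\ell_{|\xi|}(t))^4\).  Write
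\(\lVert\cdot\rVert_4\) for the norm of \(L^4([0,1],dt)\).  By Minkowski's
inequality,
\begin{equation}
\label{eq:urysohn}
  \E|\mathcal D|\leq60\pi^2\bigl(\E\lVert\ell_{|\xi|}\rVert_4\bigr)^4 .
\end{equation}
For the uniform distribution on \(S^3\), the slice \(Z_t\) is the ball of
radius \(\ell_1(t)\), so equality holds in \eqref{eq:urysohn}.  Moreover,
\(\ell_1(t)=\int_s^1xp(x)\,dx=\frac2{3\pi}(1-s^2)^{3/2}\), and
\begin{equation}
\label{eq:l1}
  \lVert\ell_1\rVert_4^4
  =\Bigl(\frac2{3\pi}\Bigr)^4\frac2\pi\int_0^\pi\sin^{14}\theta\,d\theta
  =\frac{143}{1728\pi^4}.
\end{equation}

\smallskip
\noindent\emph{Step 2: The one-variable inequality.}
We claim that
\begin{equation}
\label{eq:one-variable}
  \lVert\ell_r\rVert_4\leq\frac{3+r^4}4\lVert\ell_1\rVert_4\qquad(r\geq0).
\end{equation}
We have \(\ell_0\geq0\), and for \(r>0\),
\[
  \partial_r\ell_r=\int_{s/r}^\infty xp(x)\,dx\geq0,
  \qquad
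  \partial_r^2\ell_r=\frac{s^2}{r^3}\,p\Bigl(\frac sr\Bigr)\leq\frac mr,
\]
where \(m:=\max x^2p(x)=4/(3\sqrt3\,\pi)\).  At \(r=1\) the first derivative
equals \(\ell_1\).  Taylor's formula therefore gives
\(\ell_r\leq r\ell_1+m(r\log r-r+1)\).  Since
\(\frac{256}{729}<\frac{81}{16}\cdot\frac{143}{1728}\), we have
\(m<\frac32\lVert\ell_1\rVert_4\).  Hence
\[
  \lVert\ell_r\rVert_4\leq F(r)\lVert\ell_1\rVert_4,
  \qquad
  F(r):=r+\frac32(r\log r-r+1).
\]
Now \(F(\frac12)=\frac54-\frac34\log2<\frac34\).  As \(\ell_r\) is
nonnegative and nondecreasing in \(r\), this proves \eqref{eq:one-variable}
for \(r\leq\frac12\).  The function \((3+r^4)/4-F(r)\) vanishes together with
its derivative at \(r=1\), and its second derivative is \(3r^2-3/(2r)\).  It
is therefore convex and nonnegative on \([2^{-1/3},\infty)\).  On
\([\frac12,2^{-1/3}]\) it is concave with nonnegative boundary values.  This
proves the claim.

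Taking expectations in \eqref{eq:one-variable} gives
\(\E\lVert\ell_{|\xi|}\rVert_4\leq\lVert\ell_1\rVert_4\).  The result follows
from \eqref{eq:urysohn} and \eqref{eq:l1}.
\end{proof}

\subsection{Volume bounds under a Ricci lower bound}

The differential form in the next proof comes from Gromov's smoothing method
(see \cite[Section~2.4]{Gro82} and \cite{BCG91}).

\begin{proposition}
\label{prop:ricci}
A closed K\"ahler surface with a K\"ahler metric satisfying \(\Ric\geq-6\)
has
\[
  \lVert S\rVert\leq\frac{2288}{9\pi^2}\vol(S),
  \qquad
  \SV(S)\leq\vol(S).
\]
The second bound remains true when \(\SV(S)\) is replaced by the spherical
volume of any iterated blow-up of \(S\).
\end{proposition}

\begin{proof}
For \(x\in\widetilde S\), choose \(\gamma\in\Gamma\) at random with
probability \(k_\gamma(x)\), and set \(\xi:=d\log k_\gamma(x)\).  This random
covector is bounded by \eqref{eq:harnack}.  The function
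\(x\mapsto\E|\xi|^4\) descends to \(S\), and
\begin{equation}
\label{eq:unfold}
  \int_S\E|\xi|^4\,d\vol=\int_{\widetilde S}|\nabla\log k|^4\,k\,d\vol .
\end{equation}

By duality and the mapping theorem (see \cite[Sections~1.1 and~3.1]{Gro82}),
\(\lVert S\rVert\) is the supremum of \(\langle[c],[S]\rangle\) over all
alternating \(\Gamma\)-invariant cocycles \(c:\Gamma^5\to[-1,1]\).  For such
a cocycle, consider the invariant form
\[
  \Omega:=\sum_{\gamma_0,\dots,\gamma_4}c(\gamma_0,\dots,\gamma_4)\,
  k_{\gamma_0}\,dk_{\gamma_1}\wedge\dots\wedge dk_{\gamma_4}.
\]
Then \(\int_S\Omega=\langle[c],[S]\rangle\).  Indeed, the cocycle identity
writes \(c\) as a sum of five bounded functions, each independent of one
variable.  Since \(\sum dk_\gamma=0\), the formula for \(\Omega\) defines a
closed form on \(S\times[0,1]\) along any linear homotopy of equivariant
partitions of unity.  Triangulate \(S\), label the lifted vertices
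equivariantly by elements of \(\Gamma\), and deform \((k_\gamma)\) to the
partition given by barycentric coordinates.  By Stokes' theorem, applied on
each simplex, the total integral does not change.  For the barycentric
partition, the integral over a simplex is the value of \(c\) on its labels.

Let \(\gamma_0,\dots,\gamma_4\) be independent choices as above, and write
the corresponding covectors \(\xi_j\) in an oriented orthonormal frame.
Because \(c\) is alternating,
\[
  \frac\Omega{d\vol}
  =\E\bigl[c\,\det(\xi_1,\dots,\xi_4)\bigr]
  =\frac15\,\E\bigl[c\,\mathcal D(\xi_0,\dots,\xi_4)\bigr]
  \leq\frac{143}{144\pi^2}\,\E|\xi|^4,
\]
where the last step is Proposition~\ref{prop:simplex}.  Integrate, use
\eqref{eq:unfold} and Proposition~\ref{prop:moment}, and let
\(\eps\downarrow0\).  Since \(256\cdot143/144=2288/9\), the first bound
follows.

Next, \(\Phi:=(\sqrt{k_\gamma})_\gamma\) is an equivariant Lipschitz map to
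the unit sphere of \(\ell^2(\Gamma)\).  The normalized indicator functions of
the translates of a fundamental domain embed \(\ell^2(\Gamma)\) equivariantly
and isometrically in \(L^2(\widetilde S)\).  The metric pulled back by
\(\Phi\) is \(\frac14\E[\xi\otimes\xi]\).  By the arithmetic--geometric mean
inequality, its volume density is at most
\[
  \Bigl(\frac1{16}\E|\xi|^2\Bigr)^2\leq\frac1{256}\E|\xi|^4 .
\]
The second bound now follows from \eqref{eq:unfold} and
Proposition~\ref{prop:moment}.  Finally, a blow-down map \(M\to S\) is smooth,
induces an isomorphism of fundamental groups, and is a diffeomorphism off sets
of measure zero.  Composing its lift with \(\Phi\) gives an equivariant map on
\(\widetilde M\) of the same volume.
\end{proof}

\section{Closed K\"ahler surfaces}
\label{sec:surfaces}

Put \(\Acal_4(M):=\inf_g\int_M(\Sc_g^-)^2\,d\vol_g\).  The following known
facts form the reduction used in \cite{MZZ26}.

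\begin{lemma}
\label{lem:reduction}
Let \(M\) be a closed K\"ahler surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(M\) is not of general type, it has Riemannian metrics with
sectional curvature at least \(-1\) and arbitrarily small volume, and
\(\lVert M\rVert=0\).
\item If \(M\) is of general type with minimal model \(S\), then
\(\lVert M\rVert=\lVert S\rVert\) and \(\Acal_4(M)=32\pi^2c_1^2(S)\).
\item In case \textup{(ii)}, \(S\) has K\"ahler metrics with \(\Ric\geq-6\)
whose volumes tend to \(\frac{\pi^2}{18}c_1^2(S)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is due to Paternain and Petean \cite{PP04}, and part (ii) follows
from LeBrun's theorem \cite{LeB99}; see \cite[Lemmas~2.1 and~3.1]{MZZ26}.
For (iii), fix a K\"ahler form \(\omega_0\) and \(t>0\).  Since \(K_S\) is
nef, \(\frac\pi3(c_1(K_S)+t[\omega_0])\) is a K\"ahler class.  By the
Aubin--Yau theorem, in the form of \cite[Lemma~2.2]{MZZ26}, it contains a
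K\"ahler form \(\omega\) with Ricci form \(-6\omega+2\pi t\omega_0\).  The
volume \(\frac12\int_S\omega^2\) tends to \(\frac{\pi^2}{18}c_1^2(S)\) as
\(t\downarrow0\).
\end{proof}

We also use the theorem of Besson, Courtois, and Gallot \cite{BCG91,BCG95}
that a closed oriented Riemannian \(4\)-manifold of volume entropy \(\ent(g)\)
satisfies
\begin{equation}
\label{eq:bcg}
  \SV(M)\leq\frac{\ent(g)^4}{256}\vol_g(M),
\end{equation}
with equality if \(g\) is locally symmetric and negatively curved.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:spherical}]
Suppose first that \(M\) is not of general type.  The metrics in
Lemma~\ref{lem:reduction}(i) have entropy at most \(3\), by Bishop's
inequality.  Hence \(\SV(M)=0\) by \eqref{eq:bcg}, and \(\lVert M\rVert=0\).

Now let \(M\) be of general type with minimal model \(S\).  Apply
Proposition~\ref{prop:ricci} to the metrics in Lemma~\ref{lem:reduction}(iii)
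and pass to the limit.  We get
\begin{gather*}
  \lVert M\rVert=\lVert S\rVert
  \leq\frac{1144}{81}c_1^2(S)=\frac{143}{324\pi^2}\Acal_4(M),\\
  \SV(M)\leq\frac{\pi^2}{18}c_1^2(S)=\frac1{576}\Acal_4(M).
\end{gather*}
These imply \eqref{eq:main} and \eqref{eq:spherical} for every \(g\).  On a
ball quotient, the metric of holomorphic sectional curvature \(-4\) has
entropy \(4\) and scalar curvature \(-24\).  By the equality case of
\eqref{eq:bcg}, both sides of \eqref{eq:spherical} equal its volume.
\end{proof}

\begin{remark}
The coefficient in \cite[Proposition~4.2]{MZZ26} comes only from the bound
\(\lVert S\rVert\leq432\pi^2c_1^2(S)\).  Hence \eqref{eq:main} also holds for
the symplectic \(4\)-manifolds covered by that proposition.
\end{remark}

\section{Ball quotients and the failure of the bidisk coefficient}
\label{sec:ball}

\subsection{Five points on the sphere}

For points \(x_j\in S^3\subset\mathbb C^2\), put
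\[
  G_{jk}:=1-\langle x_j,x_k\rangle,\qquad
  \theta_{jk}:=\arg G_{jk}\in\Bigl(-\frac\pi2,\frac\pi2\Bigr),\qquad
  a_{jkl}:=\theta_{jk}+\theta_{kl}+\theta_{lj},
\]
with \(\theta_{jk}:=0\) when \(x_j=x_k\).  The function \(a\) is Cartan's
angular invariant.  It is an alternating \(\PU(2,1)\)-invariant cocycle with
\(|a|\leq\pi/2\) (see \cite[Section~7.1]{Gol99}).  Let \(D_{jkl}\) be the
determinant of the vectors \((1,x_j),(1,x_k),(1,x_l)\in\mathbb C^3\).  The
\(G_{jk}\) are the inner products of these vectors for a Hermitian form of
determinant one.  Therefore
\begin{equation}
\label{eq:gram}
  |D_{jkl}|^2=2|G_{jk}G_{kl}G_{lj}|\cos a_{jkl}.
\end{equation}
The alternation of \(a\cup a\) is \(P/3\), where
\[
  P(x_0,\dots,x_4):=a_{012}a_{034}-a_{013}a_{024}+a_{014}a_{023}
\]
(see \cite[Section~4]{Pie18}).  In particular, \(P\) is alternating in all
five points.

Take five distinct points, indexed modulo \(5\), and set
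\[
  p_k:=a_{k-1,k,k+1},\qquad C:=\sum_k\theta_{k,k+1},\qquad
  v:=\sum_kp_k-C .
\]
Then \(a_{k,k+2,k+3}=C-p_{k-1}-p_{k+1}\).  Substituting in \(P\) gives an
analogue of Gauss's formula for the area of a pentagon:
\begin{equation}
\label{eq:pentagon}
  P=Cv-\sum_kp_kp_{k+1}.
\end{equation}
We also use the quantities
\begin{gather*}
  e_k:=\frac\pi2-p_k\geq0,\qquad
  \Theta:=\frac{3\pi}2-C,\qquad
  \eta:=v-\pi=\Theta-\sum_ke_k,\\
  f_k:=\frac\pi2-a_{k,k+2,k+3}=\Theta-e_{k-1}-e_{k+1}.
\end{gather*}
In these terms, \eqref{eq:pentagon} reads
\begin{equation}
\label{eq:defect}
  \frac{\pi^2}4-P=\sum_ke_ke_{k+1}+\eta\Bigl(\Theta-\frac\pi2\Bigr).
\end{equation}

\begin{lemma}
\label{lem:five}
If \(\eta>0\), then \(\Theta\geq\pi/2\).
\end{lemma}

\begin{proof}
Suppose that \(\eta>0\) and \(\Theta<\pi/2\).  Put \(\sigma:=e_2+e_3\) and
\(\beta:=e_1+e_4+\eta\).  The angles \(e_k,f_k,\sigma,\beta\) all lie in
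\([0,\Theta]\).  Define nonnegative numbers \(b,c,\rho,F\) by
\[
  b^2=\frac{|G_{12}G_{34}|}{|G_{13}G_{24}|},\quad
  c^2=\frac{|G_{14}G_{23}|}{|G_{13}G_{24}|},\quad
  \rho^2=\sin e_2\sin e_3,\quad
  F^2=\sin f_2\sin f_3 .
\]
The Pl\"ucker relation \(D_{013}D_{024}=D_{012}D_{034}+D_{014}D_{023}\),
together with \eqref{eq:gram}, gives
\begin{equation}
\label{eq:plucker}
  F\leq b\sqrt{\sin e_1\sin e_4}+c\sqrt{\sin e_0\sin f_0}.
\end{equation}
The minor of \((G_{jk})\) with rows \(1,2,3\) and columns \(4,2,3\) is
\[
  D_{123}\overline{D_{423}}
  =G_{13}G_{32}G_{24}+G_{12}G_{23}G_{34}-G_{14}G_{23}G_{32}.
\]
Divide by \(G_{13}G_{32}G_{24}\) and take absolute values.  Since
\(a_{123}+a_{234}=\pi-\sigma\) and \(a_{123}-a_{124}=f_4-e_2=\beta\), the
result is
\[
  \bigl|1-b^2e^{-i\sigma}-c^2e^{i\beta}\bigr|=2b\rho .
\]
Thus \(b^2\cos\sigma+c^2\cos\beta\leq1+2b\rho\), or equivalently,
\begin{equation}
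\label{eq:ellipse}
  b^2\cos e_2\cos e_3+c^2\cos\beta\leq(1+b\rho)^2 .
\end{equation}

Add \(Fb\rho\) to both sides of \eqref{eq:plucker}, apply the Cauchy--Schwarz
inequality with \eqref{eq:ellipse}, and cancel \(1+b\rho\).  We obtain
\begin{equation}
\label{eq:F}
  F^2\leq\frac{\bigl(\sqrt{\sin e_1\sin e_4}+F\rho\bigr)^2}{\cos e_2\cos e_3}
  +\frac{\sin e_0\sin f_0}{\cos\beta}.
\end{equation}
As \(\Theta<\pi/2\), we have \(\sin f_2\leq\cos(e_1+e_3)\) and
\(\sin f_3\leq\cos(e_2+e_4)\).  A second use of the Cauchy--Schwarz inequality
gives
\begin{align*}
  \bigl(\sqrt{\sin e_1\sin e_4}+F\rho\bigr)^2
  &\leq(\sin e_1+\sin f_2\sin e_3)(\sin e_4+\sin f_3\sin e_2)\\
  &\leq\sin(e_1+e_3)\cos e_3\cdot\sin(e_2+e_4)\cos e_2 .
\end{align*}
Moreover, \(F^2-\sin(e_1+e_3)\sin(e_2+e_4)=\sin\Theta\sin(e_0+\eta)\).  So
\eqref{eq:F} implies
\[
  \sin(e_0+\eta)\sin\Theta\cos\beta\leq\sin e_0\sin f_0 .
\]
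On the other hand, \(\Theta-\beta=e_0+\sigma\),
\(f_0=e_0+\sigma+\eta\), and \(\cos\Theta\sin\beta>0\).  Hence
\begin{align*}
  \sin(e_0+\eta)\sin\Theta\cos\beta
  &>\sin(e_0+\eta)\sin(e_0+\sigma)\\
  &=\sin e_0\sin f_0+\sin\eta\sin\sigma,
\end{align*}
which is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:pfaffian}
Any five points of \(S^3\) satisfy \(|P|\leq\pi^2/4\).  Equality holds exactly
when the points are distinct and lie on one complex affine line.
\end{proposition}

\begin{proof}
Since \(P\) is alternating, it suffices to bound it from above at distinct
points.  Even permutations preserve \(P\), so we may choose among them an
ordering that maximizes \(v\).  Reversing the order is even and changes the
sign of \(v\).  Hence \(v\geq0\).  With \(y_k:=v/2-p_k\), formula
\eqref{eq:pentagon} becomes
\[
  P=\frac{v^2}4-\sum_ky_ky_{k+1}.
\]
The even reordering \((x_0,x_3,x_4,x_1,x_2)\) replaces \(\sum p_k\) by
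\(C+2p_1+2p_4-2p_0-p_2-p_3\) and \(C\) by \(p_1+p_4-p_0\).  It therefore
replaces \(v\) by \(v-2(y_1+y_4)\).  Cyclic shifts are even and preserve
\(v\), so maximality gives \(y_{k-1}+y_{k+1}\geq0\) for every \(k\).

It follows that \(\sum y_ky_{k+1}\geq0\).  Indeed, two negative \(y_k\) must
have consecutive indices, so there are at most two.  If only \(y_0\) is
negative, write the sum as
\[
  y_1(y_0+y_2)+y_4(y_0+y_3)+y_2y_3 .
\]
If \(y_0\) and \(y_1\) are negative, write it as
\(y_0y_1+y_2(y_1+y_3)+y_4(y_0+y_3)\).  In both cases every term is
nonnegative.

Thus \(P<\pi^2/4\) when \(v<\pi\).  When \(v\geq\pi\), we have \(\eta\geq0\),
and Lemma~\ref{lem:five} and \eqref{eq:defect} give
\(P\leq\pi^2/4-\sum e_ke_{k+1}\).  This proves the inequality.

If equality holds, no two consecutive \(e_k\) are positive.  After a cyclic
shift, \(e_0=e_2=e_3=0\).  By \eqref{eq:gram},
\(D_{123}=D_{234}=D_{401}=0\), so all five points lie on one complex line.
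Conversely, a complex line meets \(S^3\) in a circle.  For points in cyclic
order on this circle, all \(a_{jkl}\) with \(j<k<l\) have the same value
\(\pm\pi/2\), and \(P=\pi^2/4\).
\end{proof}

\subsection{A correction by a coboundary}

On a circle, the square of the orientation cocycle is a bounded coboundary,
by the five-term relation for the Rogers dilogarithm \cite{BM02}.  This
suggests that the maximum of \(|P|\) can be lowered.  An elementary cochain
suffices.

\begin{lemma}
\label{lem:coboundary}
There is a bounded alternating \(\PU(2,1)\)-invariant function \(B\) on
\((S^3)^4\) such that \(\sup|P+t\,\delta B|<\pi^2/4\) for all small \(t>0\).
\end{lemma}

\begin{proof}
For four distinct points and a splitting \(I=ij|kl\) into two pairs, put
\[
  L_I:=|G_{ij}G_{kl}|,\qquad
  m_I:=\frac{L_I}{\sum_{I'}L_{I'}},\qquad
  \alpha_I:=|\theta_{ik}+\theta_{kj}+\theta_{jl}+\theta_{li}|
  =|a_{ikj}+a_{ijl}| .
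\]
Let \(B(x_1,\dots,x_4)\) be the determinant with columns
\((1,m_I,\alpha_I^2)\), for \(I=12|34\), \(13|24\), \(14|23\) in this order.
Set \(B=0\) if two points coincide.  The numbers \(m_I\) and \(\alpha_I\) are
invariant, and a transposition of the points exchanges two columns.  So \(B\)
is bounded, invariant, and alternating.

\smallskip
\noindent\emph{Step 1: Collinear points.}
Let \(x_0,\dots,x_4\) be in cyclic order on a complex line, so that
\(P=\pi^2/4\).  Set \(z_0:=|G_{14}G_{23}|/|G_{13}G_{24}|\), and define \(z_k\)
by shifting the indices by \(k\).  On the line, \(|G_{jk}|\) is the Euclidean
distance, and Ptolemy's theorem gives \(z_k+z_{k-1}z_{k+1}=1\).  Thus
\(0<z_k<1\) and \(5<2\sum z_k\).  For \((x_1,\dots,x_4)\), we have
\(\alpha=(0,\pi,0)\) and \(m=\frac12(1-z_0,1,z_0)\), so
\(B=\frac{\pi^2}2(1-2z_0)\).  Consequently,
\[
  \delta B=\sum_kB(x_{k+1},\dots,x_{k+4})
  =\frac{\pi^2}2\Bigl(5-2\sum_kz_k\Bigr)<0 .
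\]
By alternation and Proposition~\ref{prop:pfaffian}, \(\delta B<0\) whenever
\(P=\pi^2/4\).

\smallskip
\noindent\emph{Step 2: Colliding points.}
Consider a sequence of distinct quintuples in which \(|x_0-x_1|\to0\), while
\(x_2,x_3,x_4\) stay away from \(x_0\).  For \(j\geq2\), we have
\(G_{0j}/G_{1j}\to1\) and \(a_{01j}=\theta_{01}+o(1)\).  Hence
\(B(x_1,x_2,x_3,x_4)-B(x_0,x_2,x_3,x_4)\to0\).  For \((x_0,x_1,x_j,x_k)\), the
vector \(m\) tends to \((0,\frac12,\frac12)\), so
\[
  B(x_0,x_1,x_j,x_k)
  =\frac{(\theta_{01}-a_{0jk})^2-(\theta_{01}+a_{0jk})^2}2+o(1)
  =-2\theta_{01}a_{0jk}+o(1).
\]
It follows that
\[
  \delta B=-2\theta_{01}(a_{034}-a_{024}+a_{023})+o(1)=-2P+o(1).
\]

\smallskip
\noindent\emph{Step 3: Compactness.}
Five distinct points can be moved by \(\PU(2,1)\) so that \(\sum x_j=0\).  To
see this, note that
\[
  z\longmapsto\sum_j\log\frac{|1-\langle z,x_j\rangle|^2}{1-|z|^2}
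\]
is a sum of Busemann functions that tends to \(+\infty\) at the boundary of
the ball, and move a minimum point to the origin.

Take any sequence with \(P\to\pi^2/4\), normalize it in this way, and pass to
a convergent subsequence.  No three of the limit points coincide, because five
unit vectors with three equal cannot sum to zero.  If the limit points are
distinct, Step~1 and continuity show that \(\delta B\) has a negative limit.
Otherwise Step~2 applies after an even permutation, and
\(\delta B\to-\pi^2/2\).  Hence there is \(\tau>0\) such that
\(\delta B\leq-\tau\) whenever \(P\geq\pi^2/4-\tau\).  Therefore
\[
  P+t\,\delta B\leq\frac{\pi^2}4-\min\bigl\{t\tau,\ \tau-t\sup|\delta B|\bigr\}.
\]
This proves the lemma, since \(P+t\,\delta B\) is alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Give \(X=\Gamma\backslash\mathbb B^2\) the metric of holomorphic sectional
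curvature \(-1\).  Its volume is \(\frac83\pi^2\chi(X)\), and \(2a\),
evaluated on a \(\Gamma\)-orbit in \(S^3\), represents its K\"ahler class up
to sign (see \cite[Theorem~7.1.11]{Gol99} and \cite[Sections~2
and~3]{Pie18}).  Thus
\[
  \langle[a]\cup[a],[X]\rangle=\frac12\vol(X)=\frac43\pi^2\chi(X).
\]
The class \([a]\cup[a]\) is represented by \((P+t\,\delta B)/3\).  By
Lemma~\ref{lem:coboundary}, for a suitable \(t\) this cocycle is bounded by a
constant \(\kappa<\pi^2/12\) that does not depend on \(\Gamma\).  Hence
\[
  \lVert X\rVert\geq\frac{4\pi^2}{3\kappa}\chi(X),
  \qquad
  \frac{4\pi^2}{3\kappa}>16 .
\]
Ball quotients exist and are minimal of general type, with
\(c_1^2(X)=3\chi(X)\).  By Lemma~\ref{lem:reduction}(ii),
\(\Acal_4(X)=96\pi^2\chi(X)\).  It follows that
\[
  c_4^{\mathrm{Kah}}\geq\frac{\lVert X\rVert}{\Acal_4(X)}>\frac1{6\pi^2}.
\]
The upper bound in \eqref{eq:interval} is Theorem~\ref{thm:main}.
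\end{proof}

\section{Questions on the sharp constant}
\label{sec:questions}

Theorem~\ref{thm:spherical} shows that ball quotients are extremal for the
spherical volume.  We have not been able to prove the corresponding statement
for the simplicial volume.

\begin{problem}
Is \(c_4^{\mathrm{Kah}}\) equal to \(\lVert X\rVert/\Acal_4(X)\) for a ball
quotient \(X\)?
\end{problem}

A positive answer, combined with Pieters's upper bound, would give
\(c_4^{\mathrm{Kah}}\leq1/(4\pi^2)\).  The constants in
Propositions~\ref{prop:moment} and~\ref{prop:simplex} cannot be lowered.  The
remaining estimate in the proof of Theorem~\ref{thm:main} is
\(\E[c\,\mathcal D]\leq\E|\mathcal D|\), which does not use the cocycle
identity.  Even with a positive answer, the exact value of
\(c_4^{\mathrm{Kah}}\) would require a solution of the following problem.

\begin{problem}
Determine the ratio \(\lVert X\rVert/\chi(X)\in(16,24]\) for ball quotients.
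\end{problem}

\end{document}
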